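# The Competitive Ratio of Online Vector Scheduling Is the Inverse Factorial of the Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A request to a computing cluster usually consumes several resources at once, and it must be placed before later requests are known. Online vector scheduling models this task: jobs with $d$-dimensional loads are assigned on arrival to $m$ identical machines so as to minimize the largest load. Im, Kell, Kulkarni and Panigrahi (FOCS 2015) showed that the optimal competitive ratio, in the worst case over $m$, is $\Theta(\log d/\log\log d)$. Azar, Cohen and Panigrahi (SODA 2018) extended the lower bound to randomized algorithms. We sharpen these results in two ways, for deterministic and randomized algorithms alike.

- **Up to an additive constant**, the optimal ratio is the largest integer $\ell$ with $\ell!\le d$. This holds in the worst case over $m$, and indeed for every $m\ge(\ln d)^{17}$.
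- **For every number of machines**, the optimal ratio lies between $\lambda-O(\lambda^{2/3})$ and $\lambda+7$, where $\lambda$ is the largest $\ell\le m$ with $m^\ell/\binom m\ell\le d$. In particular, it is $(1+o(1))\min\{m,\ln d/\ln\ln d\}$ as $m,d\to\infty$.

## I. Introduction

Servers have separate budgets for computation, memory and bandwidth, and a schedule that balances one of these resources may overload another. Chekuri and Khanna [6] formalized this difficulty as *vector scheduling*. For its online version, the order of growth of the competitive ratio in the number of resources is known [14, 3]. Those results do not give the leading constant or the dependence on the number of machines. This paper determines both.

There are $m$ identical machines. Job $j$ arrives with a vector $\langle p_j(k):k\in[d]\rangle$ of nonnegative loads and must be placed permanently before the next job is seen. We write $\Lambda_i(k)$ for the total load placed on machine $i$ in dimension $k$.

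**Definition 1** (VSMAX-I)**.** The objective is to minimize the makespan $\max_{i,k}\Lambda_i(k)$.

Let $\rho_{\rm det}(m,d)$ and $\rho_{\rm rand}(m,d)$ be the optimal competitive ratios of deterministic and randomized algorithms. For the latter, the expected makespan is measured against an oblivious adversary. Define
$$w_m(\ell)=\frac{m^\ell}{\binom m\ell},\qquad \lambda(m,d)=\max\{\ell\in[m]:w_m(\ell)\le d\}.$$
Since $w_m(\ell)=\ell!\prod_{i<\ell}(1-i/m)^{-1}$, we have
$$\ell!\le w_m(\ell)\le\ell^\ell,\qquad w_m(\ell+1)\ge(\ell+1)\,w_m(\ell),\qquad w_m(\ell)\le 2\,\ell!\ \text{ if } m\ge\ell^2. \tag{1}$$
All implied constants in this paper are absolute.

**Theorem 1.** *For all $m,d\ge1$, with $\lambda=\lambda(m,d)$,*
$$\lambda-O(\lambda^{2/3})\ \le\ \rho_{\rm rand}(m,d)\ \le\ \rho_{\rm det}(m,d)\ \le\ \lambda+7.$$
*If $m\ge\lambda^{17}$, then moreover $\rho_{\rm rand}(m,d)\ge\lambda-O(1)$.*

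The lower bounds are information-theoretic and use $0/1$ vectors with optimal makespan $1$. The algorithm needs no advance information about the jobs. Theorem 1 and (1) give the following.

**Corollary 2.** *The following statements hold for both $\rho_{\rm det}$ and $\rho_{\rm rand}$.*

1. *For every $m\ge(\ln d)^{17}$, and also in the supremum over $m$, the ratio is $\max\{\ell:\ell!\le d\}\pm O(1)$.*
2. *As $\min\{m,d\}\to\infty$, the ratio is $(1+o(1))\min\{m,\ln d/\ln\ln d\}$.*
3. *For $d\ge m^m$, the ratio is $m-O(m^{2/3})$.*

We do not know whether the additive error is also constant when $m<\lambda^{17}$.

### A. Our Techniques

The value $\lambda$ is roughly the largest of $d$ independent $\mathrm{Bin}(m,1/m)$ variables. To force this load, an adversary must fill the dimensions almost completely while hiding its own perfect schedule. We start from an idea of Halldórsson and Szegedy [12]: each job has a list of admissible colors, and its actual color is drawn from the list after the algorithm has placed it. We generate each dimension as an independent run of a random process that meets each color at most once. A sampling argument reduces the lower bound to a tail estimate for one machine in one dimension.

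Longer lists hide the colors better, but in general they cost more dimensions. With short lists, a machine can gain by collecting jobs whose lists share a color. Our main observation is that this strategy also creates positive correlation among the collected jobs. If lists have size about $1/x$ when a fraction $x$ of the colors has been used, the positive correlation cancels the gain. We prove this by reading the process backwards and comparing the load with a Poisson variable. Convex-order comparisons of this kind are well known (see [8]), and we prove the martingale version that we need.

This argument needs polynomially many colors in $\lambda$. With fewer machines, we use longer lists and run each dimension at a random time scale, as in the local repetition lemma of Feige, Koren and Tennenholtz [10]. Entropy estimates then show that the machine behaves almost uniformly along a run.

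The upper bound uses an exponential potential of the form in [14]. We replace the overflow procedure of that paper by temporarily closing overloaded machines. We avoid guessing the optimum by the Jensen argument used for time-varying learning rates in exponential weights (see [5]).

### B. Related Work

**Scalar loads.** For $d=1$, Graham's greedy rule [11] is $(2-1/m)$-competitive. Even here the exact optimal ratio is unknown for large $m$.

**Vector loads.** Azar et al. [2] and Meyerson et al. [17] gave $O(\log d)$-competitive algorithms. The closest work to ours is that of Im et al. [14], who proved the bound $\Theta(\log d/\log\log d)$ without optimizing constants. As written, their lower bound is about $\frac1{60}\ln d/\ln\ln d$. It uses $m=\Theta((\log d/\log\log d)^2)$ machines and gives $\Omega(\sqrt m)$ for smaller $m$. Azar, Cohen and Panigrahi [3] proved $\Omega(\log d/\log\log d)$ for randomized algorithms.

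Ergen [9] showed that $\rho_{\rm det}(m,d)=m$ for sufficiently large $d$, with instances whose size is bounded by a tower of height five in $m$. Corollary 2 loses a lower-order term, but it needs only $m^m$ dimensions and covers randomized algorithms. For the case $d=2$ see [7], for related machines see [15], and for the offline problem see [6, 13, 18].

## II. Identical Machines

### A. Lower Bounds for VSMAX-I

We first define an auxiliary problem and prove two lower bounds for it. We then encode it as a scheduling problem.

Fix $M$ colors and a finite sequence of rounds. Round $t$ has a finite family $\mathcal S_t$ of nonempty sets of colors, called *lists*. A set may be repeated, in which case its occurrences count as different lists.

**Definition 2.** A *list process* is a random sequence that, in each round $t$, either is silent or emits a pair $(S,c)$ with $c\in S\in\mathcal S_t$. It must satisfy two properties.

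- **Property 1.** No color is emitted twice.
- **Property 2.** Given the outcomes of all earlier rounds and the emitted list $S$, the emitted color is uniform on $S$.

Its *size* is $\sum_t|\mathcal S_t|$. Its *length* is the number of emissions, which is at most $M$.

A single machine is modeled by a *rule*. A rule with *cap* $b$ gives each pair $(t,S)$ a distribution $\mu_{t,S}$ on $\{0,\dots,b\}$, whose mean we denote by $y_t(S)$. When $S$ is emitted in round $t$, we draw $Y_t$ from $\mu_{t,S}$ using fresh randomness. In silent rounds $Y_t=0$. The *load* of the rule is $X=\sum_tY_t$. We seek small processes for which every rule with $\mathbb E X$ close to $1$ has a heavy upper tail.

#### 1) Lower Bound for List Processes with Many Colors

**Theorem 3.** *Let $\lambda$ be a sufficiently large integer and let $M\in[\lambda^{16},2\lambda^{16}]$ be prime. There is a list process with $M$ colors, size $\lambda^{O(1)}$ and expected length at least $(1-4/\lambda)M$ with the following property. For $2\le L\le\lambda$, every rule with cap $\lambda$ and $\mathbb E X\ge1-7/\lambda$ satisfies*
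$$\Pr[X\ge L]\ge\lambda^{-O(1)}/L!.$$

**Instance Construction:** The colors are the elements of $\mathbb Z_M$, and there are $N=\lambda M^4$ rounds. Put $\alpha_t=1-t/N$. Round $t$ is *active* if $M^4\le t\le N-M^4$. Other rounds have no lists.

For an active round $t$, let $s_t=\lceil N/t\rceil\in[2,\lambda]$. The family $\mathcal S_t$ consists of the $M(M-1)$ progressions $\{a,a+b,\dots,a+(s_t-1)b\}$ with $a,b\in\mathbb Z_M$ and $b\ne0$. Each color lies in $s_t(M-1)$ lists, and each pair of colors lies in $s_t(s_t-1)\le\lambda^2$ lists. Set
$$h_t=s_t(M-1)\,\alpha_{t-1}^{\,s_t-1},\qquad \kappa_t=\frac1{(1+1/\lambda)h_t}.$$
If $s_t=2$, then $\alpha_t^{s_t-1}\ge1/\lambda$. Otherwise $t/N<1/2$, and $\alpha_t^{s_t-1}\ge(1-t/N)^{N/t}\ge1/4$. In both cases $h_t\ge M/\lambda$, so $\kappa_t\le\lambda/M$.

Give each color $c$ an independent uniform *lifetime* $\tau_c\in[N]$, and let $R_t=\{c:\tau_c>t\}$. An active round $t$ is *regular* if, for every color $c$, at most $1/\kappa_t$ lists $S\in\mathcal S_t$ satisfy $c\in S$ and $S\setminus\{c\}\subseteq R_{t-1}$.

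Suppose that round $t$ is regular and exactly one color $c$ has lifetime $t$. The process then makes one random choice, in which each pair $(S,c)$ with $S\in\mathcal S_t$ and $c\in S\subseteq R_{t-1}$ is emitted with probability $\kappa_t$. It is silent with the remaining probability, and in all other rounds.

Property 1 is immediate. For Property 2, condition on $R_0,\dots,R_{t-1}$ and on the earlier emissions. All colors of $R_{t-1}$ are equally likely to be the only color with lifetime $t$. Hence the probability of emitting $(S,c)$ is the same for every $c\in S$.

**Instance Analysis:** We begin with the comparison lemma. Write $\mathrm{Poi}(u)$ for a Poisson variable of mean $u$, and $(x)_+=\max\{x,0\}$.

**Lemma 4.** *Let $Y_1,\dots,Y_N$ be nonnegative integer variables adapted to a filtration $(\mathcal F_t)$ with $\mathcal F_0$ trivial, and suppose $X=\sum_tY_t\le K$. Put $z_t=\mathbb E[\sum_{u>t}Y_u\mid\mathcal F_t]$. For $\eta\ge0$, let $G$ be the event that $z_t\ge z_{t-1}-\eta$ whenever $Y_t\ge1$. Then for every integer $k\ge1$ with $k\eta\le\mathbb E X$,*
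$$\mathbb E(X-k)_+\ \ge\ \mathbb E\big(\mathrm{Poi}(\mathbb E X-k\eta)-k\big)_+-(N+1)K\Pr[\overline G].$$

*Proof.* Define $\psi_k(z)=\mathbb E\big(\mathrm{Poi}((z-k\eta)_+)-k\big)_+$ for $k\ge1$, and $\psi_k(z)=z-k$ for $k\le0$. For $k\ge1$ we have $\psi_k'(z)=\Pr[\mathrm{Poi}((z-k\eta)_+)\ge k]$. Thus every $\psi_k$ is convex, with derivative in $[0,1]$.

Let $z,z'\ge0$, and let $y\ge0$ be an integer. We claim that if $y=0$ or $z'\ge z-\eta$, then
$$\psi_{k-y}(z')\ge\psi_k(z)+\psi_k'(z)\,(y+z'-z). \tag{2}$$
For $y=0$ this is convexity, and for $k\le0$ it is an equality. If $k\ge1$ and $z\le k\eta$, the right side is zero and the left side is nonnegative.

In the remaining case put $u=z-k\eta$ and $u'=z'-(k-y)_+\eta$, so that $u'-u\ge z'-z+\eta\ge0$. Take independent $U\sim\mathrm{Poi}(u)$ and $U'\sim\mathrm{Poi}(u'-u)$. The left side of (2) equals $\mathbb E(U+U'+y-k)_+$, and
$$(U+U'+y-k)_+\ge(U-k)_++\mathbf 1[U\ge k]\,(U'+y).$$
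Taking expectations proves (2).

Now let $k_t=k-Y_1-\dots-Y_t$. On $G$, summing (2) over $t$ gives
$$(X-k)_+=\psi_{k_N}(0)\ge\psi_k(z_0)+\sum_{t=1}^N\psi'_{k_{t-1}}(z_{t-1})\,(Y_t+z_t-z_{t-1}).$$
The terms $Y_t+z_t-z_{t-1}$ are the increments of the martingale $\mathbb E[X\mid\mathcal F_t]\in[0,K]$. So the right side has mean $\psi_k(z_0)$ and never exceeds $(N+1)K$. The lemma follows. ∎

We will use McDiarmid's inequality [16]. It says that if a function of $n$ independent variables changes by at most $\gamma$ when one variable changes, then it exceeds its mean by $a$ or more with probability at most $\exp(-2a^2/(n\gamma^2))$. The same bound holds below the mean.

Let $A$ be the event that some active round is not regular. Each count in the definition of regularity has mean $h_t$. It changes by at most $\lambda^2$ when one lifetime changes. Since $h_t/\lambda\ge M/\lambda^2$,
$$\Pr[A]\le NM\exp(-2M/\lambda^8)\le e^{-\lambda^8}. \tag{3}$$

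Fix a rule with cap $\lambda$. Let $W_{u,S}$ indicate that one color of $S$ has lifetime $u$ and all its other colors have larger lifetimes. Define
$$Z_t=\sum_{u\le t}\ \sum_{S\in\mathcal S_u}\kappa_u\,y_u(S)\,W_{u,S},\qquad f_t(R)=\mathbb E[Z_t\mid R_t=R],\qquad \zeta_t=\mathbb E[Y_1+\dots+Y_t\mid R_t].$$
Each color lies in at most $\lambda M$ lists of the round given by its lifetime. Hence $0\le Z_t\le\lambda^3M$.

Given the lifetimes, the expectation of $Y_1+\dots+Y_t$ is at most $Z_t$. Equality holds unless $A$ occurs or two colors outside $R_t$ have the same lifetime. Given $R_t$, the lifetimes outside $R_t$ are independent and uniform on $[t]$, so a tie has probability at most $\binom M2/t$. Therefore, for $t\ge M^4-1$,
$$0\le f_t(R_t)-\zeta_t\le\lambda^3M\big(M^{-2}+\Pr[A\mid R_t]\big). \tag{4}$$

**Lemma 5.** *With probability at least $1-e^{-\lambda^2/9}$, we have $\zeta_{t-1}\ge\zeta_t-\lambda^{-2}$ in every round $t$ with an emission.*

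*Proof.* Fix a color $c$ and a round $t$ with $M^4-1\le t<N$. Let
$$D_{t,c}(R)=f_t(R\cup\{c\})-f_t(R\setminus\{c\}).$$
If $u\le t$ and $c\in S\in\mathcal S_u$, then
$$\mathbb E[W_{u,S}\mid\tau_c>t]=\frac{(s_u-1)\alpha_u^{s_u-2}}N\ \ge\ \frac{s_u\alpha_u^{s_u-1}}N=\mathbb E W_{u,S},$$
because $s_u(1-\alpha_u)\ge1$. This inequality is the reason for our choice of list sizes. Lists that avoid $c$ are unaffected by the conditioning, so $\mathbb E[Z_t\mid\tau_c>t]\ge\mathbb E Z_t$. It follows that
$$\mathbb E D_{t,c}(R_t)=\mathbb E[Z_t\mid\tau_c>t]-\mathbb E[Z_t\mid\tau_c\le t]\ge0.$$

The quantity $\mathbb E[W_{u,S}\mid R_t=R]$ depends only on $R\cap S$ and lies in $[0,\lambda/t]$. So changing the membership of a color $c'\ne c$ affects $D_{t,c}$ only through lists that contain both colors. The total change is at most
$$t\cdot\lambda^2\cdot\frac\lambda M\cdot\lambda\cdot\frac{2\lambda}t=\frac{2\lambda^5}M.$$
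By McDiarmid's inequality,
$$\Pr\big[D_{t,c}(R_t)<-\tfrac12\lambda^{-2}\big]\le\exp\big(-M/(8\lambda^{14})\big)\le e^{-\lambda^2/8}.$$
By (3) and Markov's inequality, $\Pr[A\mid R_t]>M^{-2}$ has probability at most $M^2e^{-\lambda^8}$. With probability at least $1-e^{-\lambda^2/9}$, neither of these two events occurs for any $t$ and $c$. Assume this, and let round $t$ emit the color $c$. Then $R_{t-1}=R_t\cup\{c\}$.

Given $R_t=R$, some color has lifetime $t$ with probability at most $M/t\le M^{-3}$. If none does, the conditional mean of $Z_t$ is $f_{t-1}(R)$. Hence $f_t(R)\le f_{t-1}(R)+\lambda^3/M$ for every $R$. Together with (4), this gives
$$\zeta_{t-1}\ge f_{t-1}(R_{t-1})-\frac{2\lambda^3}M\ge f_{t-1}(R_t)-\frac1{2\lambda^2}-\frac{2\lambda^3}M\ge f_t(R_t)-\frac1{\lambda^2}\ge\zeta_t-\frac1{\lambda^2}.\qquad∎$$

*Proof of Theorem 3.* The size is at most $NM^2$. The length is the load of the rule that always returns $1$. For this rule,
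$$\mathbb E Z_N=\sum_{u\text{ active}}\frac MN\cdot\frac{(\alpha_u/\alpha_{u-1})^{s_u-1}}{1+1/\lambda}\ge M\Big(1-\frac2\lambda\Big)\Big(1-\frac\lambda{M^4}\Big)\Big(1-\frac1\lambda\Big).$$
Since $R_N=\emptyset$, (3) and (4) show that the expected length is at least $\mathbb E Z_N-1\ge(1-4/\lambda)M$.

Now take a rule as in the theorem. Reveal the pairs $(R_{t-1},Y_t)$ in the order $t=N,N-1,\dots,1$. Once the rounds after $t$ have been revealed, the expected remaining load is $\zeta_t$. Apply Lemma 4 to this reversed sequence, with $K=\lambda M$, $\eta=\lambda^{-2}$ and $k=L-1$. By Lemma 5,
$$\lambda M\Pr[X\ge L]\ge\mathbb E(X-L+1)_+\ge\Pr[\mathrm{Poi}(1-8/\lambda)=L]-(N+1)\lambda Me^{-\lambda^2/9}.$$
As $L\le\lambda$, the right side is $\Omega(1/L!)$. ∎

#### 2) Lower Bound for List Processes with Few Colors

**Theorem 6.** *Let $\lambda$ be a sufficiently large integer, let $\lambda\le M\le\lambda^{17}$, and put $s=\lceil\lambda^{2/3}\rceil$. There is a list process with $M$ colors, size at most $M^{2s}$ and length $M-s$ with the following property. For $1\le L\le\lambda-20s$, every rule with cap $1$ and $\mathbb E X\ge(M-s-2)/M$ satisfies*
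$$\Pr[X\ge L]\ge\lambda^{-O(s)}/w_M(L).$$

**Instance Construction:** Put $\ell=M-s\ge s$. The rounds are the words in $[\ell]^s$, in lexicographic order. In every round, the lists are all the $s$-subsets of $[M]$.

Choose $h\in\{0,\dots,s-1\}$ uniformly, and then choose a word $\sigma\in[\ell]^h$ uniformly. Start with $R_1=[M]$. For $r=1,\dots,\ell$, step $r$ is as follows.

1. Choose a uniform round among those with prefix $\sigma r$.
2. Choose a uniform $s$-subset $S_r$ of $R_r$ and a uniform color $c_r\in S_r$.
3. Emit $(S_r,c_r)$ in the chosen round, and set $R_{r+1}=R_r\setminus\{c_r\}$.

The chosen rounds are increasing, and Properties 1 and 2 hold by construction.

**Instance Analysis:** For a uniform step $r$, the round and the list are uniform and independent. Thus $\mathbb E X=\ell\delta$, where $\delta$ is the average of $y_t(S)$ over all $(t,S)$. Scaling $y$ down can only decrease $\Pr[X\ge L]$, so we may assume $\delta=(1-2/\ell)/M$. Then $\ln(1/\delta)\le18\ln\lambda$. Put
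$$\varepsilon=\lambda^{-1/3},\qquad\theta=162\,\varepsilon\ln\lambda,\qquad\beta=\varepsilon\theta.$$

For a word $\sigma$, let $y_\sigma(S)$ be the average of $y_t(S)$ over the rounds $t$ with prefix $\sigma$. We use three averages over $s$-sets:

- $F_r$ is the average of $y_\sigma(S)$ over $S\subseteq R_r$, for $r\le\ell+1$.
- $G_r$ is the average of $y_{\sigma r}(S)$ over $S\subseteq R_r$.
- $g_r$ is the average of $y_{\sigma r}(S)$ over $c_r\in S\subseteq R_r$.

Each $c_r$ is uniform on $R_r$ given the past, so $(F_r)$ is a martingale with mean $\delta$. For uniform $r\in[\ell]$, both $G_r$ and $g_r$ also have mean $\delta$.

Let $\omega=(\sigma,c_1,\dots,c_\ell)$. Given $\omega$, the rounds and lists of different steps are independent. Hence, given $\omega$, the load $X$ is a sum of independent Bernoulli variables with means $g_1,\dots,g_\ell$.

**Lemma 7.** *For uniform $r\in[\ell]$, we have $\mathbb E(\sqrt{g_r}-\sqrt{F_{r+1}})^2\le\beta\delta$.*

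*Proof.* We have $a\ln(a/b)-a+b\ge(\sqrt a-\sqrt b)^2$ for $a\ge0$ and $b>0$. So every $[0,1]$-valued martingale $U_0,\dots,U_n$ with mean $\delta$ satisfies
$$\sum_{i=1}^n\mathbb E\big(\sqrt{U_i}-\sqrt{U_{i-1}}\big)^2\le\mathbb E[U_n\ln U_n]-\mathbb E[U_0\ln U_0]\le\delta\ln(1/\delta). \tag{5}$$
Put $\gamma=\delta\ln(1/\delta)/s$. We make three comparisons.

First, apply (5) to $(F_r)$. Since $\ell\ge s$, we get $\mathbb E(\sqrt{F_{r+1}}-\sqrt{F_r})^2\le\gamma$.

Second, take a uniform $s$-set $S$ and reveal a uniform round one letter at a time. The successive prefix averages of $y$ at $S$ form a martingale with $s$ increments. By (5) and the uniform choice of $h$,
$$\mathbb E\big(\sqrt{y_{\sigma r}(S)}-\sqrt{y_\sigma(S)}\big)^2\le\gamma.$$
Given $\sigma$ and $r$, a uniform $s$-subset of the random set $R_r$ is a uniform $s$-subset of $[M]$. Since $(\sqrt a-\sqrt b)^2$ is jointly convex, $\mathbb E(\sqrt{G_r}-\sqrt{F_r})^2\le\gamma$.

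The third comparison is the entropic independence of uniform $s$-sets (cf. [1]), which we verify directly. Fix $\sigma$, $r$ and $R_r$ with $G_r>0$. For $c\in R_r$, let $v(c)$ be the value of $g_r/G_r$ when $c_r=c$. The average of $v$ is $1$. By Maclaurin's inequality, the average of $\prod_{c\in S}v(c)$ over the $s$-subsets of $R_r$ is therefore at most $1$.

Let $\nu$ be the distribution on these subsets that is proportional to $y_{\sigma r}$. It includes $c$ with probability $s\,v(c)/|R_r|$, and its density with respect to the uniform distribution is at most $1/G_r$. Hence
$$\frac s{|R_r|}\sum_{c\in R_r}v(c)\ln v(c)=\mathbb E_\nu\ln\prod_{c\in S}v(c)\le\ln\mathbb E_\nu\prod_{c\in S}v(c)\le\ln\frac1{G_r}.$$
Apply the first inequality of (5) to the martingale $G_r,g_r$. With the concavity of $x\ln(1/x)$, this gives
$$\mathbb E(\sqrt{g_r}-\sqrt{G_r})^2\le\mathbb E[G_r\ln(1/G_r)]/s\le\gamma.$$

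The triangle inequality in $L_2$ now gives the bound $9\gamma\le\beta\delta$. ∎

**Lemma 8.** *With probability at least $\delta\theta/2$ over $\omega$, there is a set of at least $(1-10\varepsilon)M$ steps on which the geometric mean of $g_r$ is at least $\delta e^{-4\theta}$.*

*Proof.* Let $Q$ be the distribution of $\omega$ reweighted by $F_{\ell+1}/\delta\le1/\delta$. By the martingale property, its density on $(\sigma,c_1,\dots,c_r)$ is $F_{r+1}/\delta$. Put $u_r=\sqrt{g_r/F_{r+1}}$, which is defined $Q$-almost surely. For uniform $r$,
$$\mathbb E_Q(u_r-1)^2\le\beta,\qquad \mathbb E_Qu_r=\frac{\mathbb E\sqrt{g_rF_{r+1}}}\delta\ge1-\frac\beta2,\qquad\mathbb E_Q\frac\delta{F_{r+1}}\le1,$$
where the first two bounds come from Lemma 7. Define
$$a_r=1-\frac\delta{F_{r+1}}+2(u_r-1)-2(u_r-1)^2,\qquad J=\frac1\ell\sum_{r=1}^\ell\Big(a_r-\frac{(u_r-1)^2}\varepsilon\Big).$$
Then $a_r\le3/2$, so $J\le3/2$. Also $\mathbb E_QJ\ge-3\beta-\theta\ge-2\theta$. Hence the event $J\ge-3\theta$ has $Q$-probability at least $\theta/2$, and original probability at least $\delta\theta/2$.

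On this event, $\sum_r(u_r-1)^2\le2\varepsilon\ell$ and $\sum_ra_r\ge-3\theta\ell$. Discard the steps with $u_r<1/2$. There are at most $8\varepsilon\ell$ of them, and each has $a_r<0$. Since $s\le2\varepsilon M$, at least $(1-10\varepsilon)M$ steps remain.

We have $\ln x\ge1-1/x$ for $x>0$, and $\ln u\ge(u-1)-(u-1)^2$ for $u\ge1/2$. So each remaining step satisfies
$$\ln(g_r/\delta)=\ln(F_{r+1}/\delta)+2\ln u_r\ge a_r.$$
The average of $\ln(g_r/\delta)$ over these steps is therefore at least $-3\theta/(1-8\varepsilon)\ge-4\theta$. ∎

*Proof of Theorem 6.* The size is $\ell^s\binom Ms\le M^{2s}$. Fix $\omega$ as in Lemma 8, let $\ell'$ be the number of selected steps, and put $p=\delta e^{-4\theta}\le1/M$.

We use the classical fact that a sum of independent Bernoulli variables stochastically dominates the binomial whose parameter is the geometric mean $\bar g$ of their means. To see this, replace two means $g>\bar g>g'$ by $\bar g$ and $gg'/\bar g$. This preserves their product and decreases their sum, so the sum of the two variables decreases stochastically. Finitely many replacements make all the means equal to $\bar g$. Consequently,
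$$\Pr[X\ge L\mid\omega]\ge\binom{\ell'}Lp^L(1-p)^M\ge\frac14\binom{\ell'}Lp^L.$$
Since $\theta\lambda=O(s\ln\lambda)$ and $\ell\ge\lambda/2$, we have $p^L\ge M^{-L}\lambda^{-O(s)}$. For $0\le i<L$,
$$\frac{M-\ell'}{M-i}\le\frac{10\varepsilon\lambda}{\lambda-i}\le\frac{10s}{\lambda-i}\le\frac12.$$
Therefore
$$\binom{\ell'}L\Big/\binom ML=\prod_{i<L}\Big(1-\frac{M-\ell'}{M-i}\Big)\ge\exp\Big(-\sum_{i<L}\frac{20s}{\lambda-i}\Big)\ge\lambda^{-O(s)}.$$
Multiplying by $\delta\theta/2\ge\lambda^{-O(1)}$ completes the proof. ∎

#### 3) Lower Bounds for VSMAX-I from List Processes

An online algorithm sees the job vectors, so it has more information than a rule. The next lemma shows that this does not help when there are enough dimensions. To handle arbitrarily large $m$, we issue many copies of each job, as Bansal and Cohen [4] do for vector bin packing.

**Lemma 9.** *Let $1\le L\le M\le m$ with $M$ sufficiently large, and put $B=\lfloor m/M\rfloor$. Consider a list process with $M$ colors, size $n_0\ge1$ and expected length $\bar\ell$. Suppose that every rule with cap $\min\{B,L\}$ and $\mathbb E X\ge B\bar\ell/m-2/M$ has $\Pr[X\ge L]\ge q$, where $0<q\le1$. Then $\rho_{\rm rand}(m,d)\ge L-1$ whenever $d\ge5M^{14}n_0^2/q$.*

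*Proof.* For each round $t$ and list $S\in\mathcal S_t$, create a *block* of $n_1=M^{13}n_0$ jobs. Give each job in the block an independent uniform color from $S$. There are $n=n_0n_1$ jobs in all. Each job has a private dimension, in which it has load $1$ and all other jobs have load $0$.

Given the colors, the other $d-n\ge4Mn/q$ dimensions are generated independently. Each of them simulates the list process. In round $t$, it samples a list $S$ or silence from the conditional law of the process given its own history. If it samples $S$, it picks a uniform job from block $(t,S)$ and gives that job load $1$. It then records that job's color as the emitted color. All other entries are $0$.

The jobs arrive round by round, and each job is issued in $B$ identical copies.

*The optimum is $1$.* By Property 2, every simulated history has positive probability in the list process. By Property 1, each dimension therefore meets at most one job of each color. Reserve $B$ machines for each color, and put one copy of every job of that color on each of them.

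*Likely overloads occur.* Fix the colors. Call a vector $x\in\{0,\dots,L\}^n$ of job multiplicities *heavy* if it has load at least $L$ in a freshly simulated dimension with probability at least $q/2$. By a union bound, every heavy vector has load at least $L$ in some actual dimension, except with probability
$$(L+1)^ne^{-(d-n)q/2}\le e^{-M}.$$
This event does not refer to the algorithm.

*Few machines guess the colors.* Fix a deterministic algorithm and a machine. Let $x_j$ be the number of copies of job $j$ on this machine, truncated at $L$. For a block $(t,S)$, let $\nu_{t,S}(a,c)$ be the fraction of its jobs that have $x_j=a$ and color $c$. Put $\nu_{t,S}(a)=\sum_c\nu_{t,S}(a,c)$. Call the machine *balanced* if
$$\nu_{t,S}(a,c)\ge\nu_{t,S}(a)/|S|-M^{-6}\qquad\text{for all }t,S,a\text{ and all }c\in S.$$
The vectors issued up to the end of round $t$ are independent of the colors of round $t$. So are the algorithm's decisions up to that time. Conditional on these decisions, McDiarmid's inequality shows that each of the displayed inequalities for round $t$ fails with probability at most $\exp(-2n_1M^{-12})=e^{-2Mn_0}$. Hence the machine is unbalanced with probability at most $e^{-M}$. By Markov's inequality, at most $m/M^3$ machines are unbalanced, except with probability $M^3e^{-M}$.

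*Some machine is overloaded.* With probability at least $1-1/M$, neither of the two exceptional events occurs. Assume this, and suppose for a contradiction that the makespan is less than $L$. The private dimensions then ensure that no multiplicity was truncated. Define the *volume* of a machine by
$$v=\sum_{t,S}\Pr[\text{the list process emits }S\text{ in round }t]\ \sum_aa\,\nu_{t,S}(a).$$
The volumes sum to $B\bar\ell$, and each is at most $M^2$. Hence some balanced machine has $v\ge B\bar\ell/m-1/M$.

For this machine define a rule by
$$\mu_{t,S}(a)=\big(\nu_{t,S}(a)-M^{-5}\big)_+\big/C_{t,S},$$
where the normalizing constant $C_{t,S}$ lies in $[1-2M^{-4},1]$. The rule has cap $\min\{B,L\}$. The mean of $\mu_{t,S}$ is at least that of $\nu_{t,S}$ minus $M^{-3}$. So $\mathbb E X\ge v-1/M$, and the hypothesis gives $\Pr[X\ge L]\ge q$.

Balance implies
$$\nu_{t,S}(a,c)\ge(1-2M^{-4})\,\mu_{t,S}(a)/|S|.$$
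Once a list $S$ is sampled, a fresh dimension draws its multiplicity and color with probabilities $\nu_{t,S}(a,c)$. The list process with the rule draws them with probabilities $\mu_{t,S}(a)/|S|$. The conditional laws of the lists agree, and there are at most $M$ emissions. So every sequence of lists, colors and multiplicities is at least $(1-2M^{-4})^M\ge1/2$ times as likely in a fresh dimension as under the rule.

The machine's vector $x$ is therefore heavy, which is a contradiction. Thus every deterministic algorithm has expected makespan at least $L(1-1/M)\ge L-1$ on this distribution. Averaging over the algorithm's random choices extends the bound to randomized algorithms. ∎

*Proof of the lower bounds in Theorem 1.* We may assume that $\lambda$ is large. For an integer $L=\lambda-\Delta$ with $\sqrt\lambda\le L\le\lambda$, (1) gives
$$L!\le w_m(L)\le d\,\lambda^{-\Delta/2}. \tag{6}$$

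Suppose $m\ge\lambda^{17}$. By Bertrand's postulate there is a prime $M\in[\lambda^{16},2\lambda^{16}]$. The process of Theorem 3 satisfies
$$B\bar\ell/m-2/M\ge(1-2/\lambda)(1-4/\lambda)-2/M\ge1-7/\lambda.$$
So Lemma 9 applies once $d\ge\lambda^CL!$, where $C$ is an absolute integer constant. By (6), we can take $\Delta=2C$. Hence $\rho_{\rm rand}(m,d)\ge\lambda-2C-1$.

Suppose $m<\lambda^{17}$. Use Theorem 6 with $M=m$, so that $B=1$. For $\Delta\ge20s$, Lemma 9 applies once $d\ge\lambda^{Cs}w_m(L)$, where $C\ge10$ is again an absolute integer constant. By (6), we can take $\Delta=2Cs$. Hence $\rho_{\rm rand}(m,d)\ge\lambda-O(\lambda^{2/3})$. ∎

### B. Upper Bound for VSMAX-I

Every schedule is $m$-competitive, so assume $m>\lambda+7$. We may also ignore jobs whose vector is zero.

**Algorithm Definition:** Set
$$L=\lambda+6,\qquad m'=m\Big(1-\frac1L\Big),\qquad a=\frac{m'L}{m-L}>1,\qquad b=\ln\Big(1+\frac a{m'}\Big)=\ln\frac m{m-L}.$$
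Let $\Lambda_{i,j}(k)$ be the load of machine $i$ in dimension $k$ after $j$ jobs, and let $V_j(k)=\sum_{j'\le j}p_{j'}(k)$. Define
$$T_j=\max_k\max\Big\{\frac{V_j(k)}m,\ \max_{j'\le j}p_{j'}(k)\Big\},\qquad \Phi_j(T)=\frac1{md}\sum_{i,k}\exp\Big(\frac{\Lambda_{i,j}(k)\ln a-bV_j(k)}T\Big).$$
The value $T_j$ is nondecreasing in $j$ and never exceeds the optimal makespan.

When job $j$ arrives, call machine $i$ *open* if $\Lambda_{i,j-1}(k)\le LT_j$ for every $k$. The algorithm assigns the job to an open machine that minimizes $\Phi_j(T_j)$.

**Algorithm Analysis:** We must show that an open machine always exists.

**Fact 10.** $a^Le^{-bm}\ge Ld$.

*Proof.* The distribution $\mathrm{Bin}(m,L/m)$ has mode $L$. By Markov's inequality, it has mass at least $1/2$ on $\{0,\dots,2L-1\}$. Its mass at $L$ is thus at least $1/(4L)$. Substituting the values of $a$ and $b$,
$$a^Le^{-bm}=\Big(1-\frac1L\Big)^Lw_m(L)\,\Pr[\mathrm{Bin}(m,L/m)=L]\ge\frac{w_m(L)}{16L}.$$
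Since $\lambda<m$, we have $w_m(\lambda+1)>d$. By (1), $w_m(L)\ge(\lambda+2)\cdots(\lambda+6)\,d\ge16L^2d$. ∎

**Lemma 11.** *For every job $j$, at least $m'$ machines are open on its arrival, and $\Phi_j(T_j)\le1$.*

*Proof.* We use induction on $j$. First, $\Phi_{j-1}(T_j)\le1$. For $j=1$ this holds because $\Phi_0\equiv1$. For $j>1$, Jensen's inequality gives
$$\Phi_{j-1}(T_j)\le\Phi_{j-1}(T_{j-1})^{T_{j-1}/T_j}\le1.$$
Since $V_{j-1}(k)\le mT_j$, a machine that is not open contributes at least $a^Le^{-bm}/(md)$ to $\Phi_{j-1}(T_j)$. By Fact 10 this is at least $L/m$. Hence at least $m-m/L=m'$ machines are open.

Suppose the job were assigned to a uniformly random open machine. Fix $i$ and $k$. Let $\xi$ indicate that machine $i$ is chosen, and put $p=p_j(k)/T_j\in[0,1]$. The $(i,k)$ term of the potential is multiplied by $a^{p\xi}e^{-bp}$. By concavity,
$$\mathbb E\,a^{p\xi}\le(\mathbb E\,a^\xi)^p\le(1+a/m')^p=e^{bp}.$$
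So the expected potential does not increase, and the algorithm's choice satisfies $\Phi_j(T_j)\le1$. ∎

The machine that receives job $j$ has load at most $(L+1)T_j$ in every dimension just after receiving it. The algorithm is therefore $(\lambda+7)$-competitive, which completes the proof of Theorem 1.

## References

[1] N. Anari, V. Jain, F. Koehler, H. T. Pham and T.-D. Vuong. Entropic independence: optimal mixing of down-up random walks. *STOC*, 2022.

[2] Y. Azar, I. R. Cohen, S. Kamara and B. Shepherd. Tight bounds for online vector bin packing. *STOC*, 2013.

[3] Y. Azar, I. R. Cohen and D. Panigrahi. Randomized algorithms for online vector load balancing. *SODA*, 2018.

[4] N. Bansal and I. R. Cohen. An asymptotic lower bound for online vector bin packing. arXiv:2007.15709.

[5] N. Cesa-Bianchi and G. Lugosi. *Prediction, Learning, and Games*. Cambridge University Press, 2006.

[6] C. Chekuri and S. Khanna. On multidimensional packing problems. *SIAM J. Comput.* 33(4), 2004.

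[7] I. R. Cohen, S. Im and D. Panigrahi. Online two-dimensional load balancing. *ICALP*, 2020.

[8] F. Daly, C. Lefèvre and S. Utev. Stein's method and stochastic orderings. *Adv. Appl. Probab.* 44, 2012.

[9] E. Ergen. Online makespan scheduling under scenarios. *ESA*, 2025. arXiv:2507.04016.

[10] U. Feige, T. Koren and M. Tennenholtz. Chasing ghosts: competing with stateful policies. *FOCS*, 2014.

[11] R. L. Graham. Bounds for certain multiprocessing anomalies. *Bell System Tech. J.* 45, 1966.

[12] M. M. Halldórsson and M. Szegedy. Lower bounds for on-line graph coloring. *Theoret. Comput. Sci.* 130, 1994.

[13] D. G. Harris and A. Srinivasan. The Moser–Tardos framework with partial resampling. *FOCS*, 2013.

[14] S. Im, N. Kell, J. Kulkarni and D. Panigrahi. Tight bounds for online vector scheduling. *FOCS*, 2015. arXiv:1411.3887.

[15] S. Im, N. Kell, D. Panigrahi and M. Shadloo. Online load balancing for related machines. arXiv:1709.10455.

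[16] C. McDiarmid. On the method of bounded differences. *Surveys in Combinatorics*, 1989.

[17] A. Meyerson, A. Roytman and B. Tagiku. Online multidimensional load balancing. *APPROX*, 2013.

[18] S. Sandeep. Almost optimal inapproximability of multidimensional packing problems. *FOCS*, 2021. arXiv:2101.02854.
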